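\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Fclass}{\mathcal{F}_{d,s,\Hil}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\ybar}{\bar{y}_n}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the optimal rate for sparse\\[4pt]
additive models over kernel classes}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In sparse additive regression, the unknown function of $d$ variables is a
sum of $s$ univariate components, here taken from the unit ball of a
reproducing kernel Hilbert space. Raskutti, Wainwright and Yu showed that
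least squares with two $\ell_1$-type penalties attains the squared error
$s\log d/n+s\nu_n^2$, where $\nu_n^2$ is the univariate rate, without a
global bound on the multivariate functions. We give a short proof of this
theorem. It rests on one exponential moment bound for a sum of random
vectors, proved by an elementary induction. Symmetrization and contraction
then supply every comparison between empirical and population norms that is
needed. The proof uses no peeling, covering numbers or concentration of
measure, and it removes a side condition from the original result. We also
correct the original statement, which omits a requirement used in its proof:
the claimed rate must be bounded by a constant. We show that without this
requirement no estimator satisfies the claimed bound.
\end{abstract}

\section{Introduction}

A regression function of many variables can be estimated from a moderate
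number of samples only if it has some structure. The \emph{sparse additive
model} combines two such structures, by positing that
\[
f^*(x_1,\ldots,x_d)=\sum_{j\in S}f_j^*(x_j)
\]
for an unknown set $S$ of $s\ll d$ coordinates. Convex methods for this model
were developed by Lin and Zhang~\cite{LZ}, Ravikumar et al.~\cite{Rav}, Meier
et al.~\cite{MGB}, and Koltchinskii and Yuan~\cite{KY}, among others.

Raskutti, Wainwright and Yu~\cite{RWY}, henceforth RWY, studied the case of
independent covariates and components in a reproducing kernel Hilbert space
(RKHS). Their main theorem (Theorem~1 of~\cite{RWY}) bounds the squared error
of a doubly penalized least-squares estimator by a multiple of
$s\log d/n+s\nu_n^2$, in both the empirical and the population norm. They
also proved matching lower bounds for finite-rank and Sobolev kernels. Only
the individual components are assumed to be bounded, and the sparsity may grow
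until the rate is of constant order. The proof has three separate
probabilistic parts, which treat the noise, the univariate empirical norms,
and the curvature of the loss.

This paper makes two contributions. The first is a proof in which all three
parts follow from one estimate. We equip the RKHS with the norm
$(\|g\|_2^2+\gamma_n^2\|g\|_\Hil^2)^{1/2}$, where $\gamma_n$ is the scale of
the regularization. The relevant supremum is then the length of a sum of
independent vectors in a Hilbert space, and its exponential moment can be
bounded by adding one vector at a time (Lemma~\ref{LemMoment}). This controls
the noise. By contraction, it also gives a uniform law for the clipped square
$\min\{f^2,1\}$ (Lemma~\ref{LemClip}). At one radius this law compares the
univariate norms, and at a second radius it gives the curvature. The resulting
Theorem~\ref{ThmMain} has explicit constants, and does not need the condition
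$n\gamma_n^2=\Omega(\log(1/\gamma_n))$ imposed by RWY.

The second contribution concerns the range of the theorem. The proof of RWY
requires the claimed rate to be at most a small constant, although their
statement does not say so. Theorem~\ref{ThmMain} covers that whole range.
Proposition~\ref{PropFalse} shows that the unrestricted statement is false,
and that our restriction is sharp up to a numerical factor.

Section~\ref{SecBack} fixes the model and records the classical inequalities
that we use. Section~\ref{SecMain} states the results and relates the argument
to earlier work. Section~\ref{SecProofs} contains the proofs, with the two
lemmas established in the appendices, and Section~\ref{SecDisc} closes with a
discussion.

\section{Background and problem set-up}
\label{SecBack}

We work in the setting of RWY throughout.

\subsection{Reproducing kernel Hilbert spaces}

Let $\Q$ be a probability measure on $\mathcal X\subset\R$, and let
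$\Hil\subset L^2(\Q)$ be an RKHS whose kernel has a Mercer expansion with
positive eigenvalues $\mu_1\ge\mu_2\ge\cdots$, finite or infinite in number.
Thus the eigenfunctions $\phi_k$ are orthonormal in $L^2(\Q)$, and the
functions $\sqrt{\mu_k}\,\phi_k$ form an orthonormal basis of $\Hil$. We
assume that, for some constant $b\ge1$,
\begin{equation}
\label{EqnAss}
\int g\,d\Q=0\quad\text{and}\quad\|g\|_\infty\le b\,\|g\|_\Hil
\qquad\text{for all }g\in\Hil.
\end{equation}
The \emph{critical univariate rate} $\nu_n$ is the smallest $\nu>0$ such that
\begin{equation}
\label{EqnCrit}
\frac1{\sqrt n}\Big[\sum_k\min\{\nu^2,\mu_k\}\Big]^{1/2}\le40\,\nu^2.
\end{equation}

\subsection{Sparse additive models over RKHS}

An \emph{additive function} is a sum $f(x)=\sum_{j=1}^df_j(x_j)$ with all
$f_j\in\Hil$; we identify it with its list of components. For
$A\subset\{1,\ldots,d\}$ we put $f_A=\sum_{j\in A}f_j$. Given $1\le s\le d/2$,
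the class $\Fclass$ consists of the additive functions that are supported on
some set $S$ of size $s$ and satisfy $\max_j\|f_j\|_\Hil\le1$. For an unknown
$f^*\in\Fclass$ and $\mu\in\R$, the data are
\[
y_i=\mu+f^*(x_i)+w_i,\qquad i=1,\ldots,n,
\]
where the $x_i=(x_{i1},\ldots,x_{id})$ have law $\Q^d$, the $w_i$ are standard
normal, and all these variables are independent.

We write $\|f\|_2^2=\E f^2(x_1)$ and $\|f\|_n^2=\frac1n\sum_if^2(x_i)$. For a
component, $\|f_j\|_n$ is computed from $x_{1j},\ldots,x_{nj}$. The components
are independent and centered, so $\|f\|_2^2=\sum_j\|f_j\|_2^2$.

\subsection{Three classical inequalities}

We use the following facts without proof. Here $\sigma_1,\ldots,\sigma_n$ are
independent Rademacher signs, independent of everything else, and
$F:\R_+\to\R_+$ is convex and increasing.

\paragraph{Hoeffding's lemma \cite{Hoe}:} If $\E U=0$ and $|U|\le b$, then
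$\E e^{aU}\le e^{a^2b^2/2}$ for all $a\in\R$.

\paragraph{Symmetrization \cite[Lemma 2.3.1]{VW}:} For a class $\mathcal G$ of
bounded measurable functions,
\begin{equation}
\label{EqnSym}
\E F\Big(\sup_{g\in\mathcal G}\Big|\sum_i\big(g(x_i)-\E g(x_i)\big)\Big|\Big)
\le\E F\Big(2\sup_{g\in\mathcal G}\Big|\sum_i\sigma_ig(x_i)\Big|\Big).
\end{equation}
Our classes are separable in the supremum norm, so these suprema are
measurable.

\paragraph{Contraction \cite[Theorem 4.12]{LT}:} If $T\subset\R^n$ is bounded
and $\varphi:\R\to\R$ is $1$-Lipschitz with $\varphi(0)=0$, then
\begin{equation}
\label{EqnContr}
\E F\Big(\frac12\sup_{a\in T}\Big|\sum_i\sigma_i\varphi(a_i)\Big|\Big)
\le\E F\Big(\sup_{a\in T}\Big|\sum_i\sigma_ia_i\Big|\Big).
\end{equation}

\section{Main results and their consequences}
\label{SecMain}

We first recall the estimator and state its error bound. We then explain why
the range of the bound cannot be enlarged, and compare our proof with earlier
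ones.

\subsection{The regularized $M$-estimator}

Let $\ybar$ be the average of the responses, and define the penalty
\[
R(f):=\lambda_n\sum_{j=1}^d\|f_j\|_n+\rho_n\sum_{j=1}^d\|f_j\|_\Hil.
\]
The estimator is any solution of the convex program
\begin{equation}
\label{EqnEst}
\fhat\in\arg\min_{f\,:\,\max_j\|f_j\|_\Hil\le1}
\Big\{\frac1{2n}\sum_{i=1}^n\big(y_i-\ybar-f(x_i)\big)^2+R(f)\Big\}.
\end{equation}

\subsection{Upper bound}

As in RWY, the regularization is measured against a quantity $\gamma_n$ that
involves a sufficiently large constant $\kappa$. We set
\[
\gamma_n:=\kappa\max\Big\{\nu_n,\sqrt{\frac{\log d}n}\Big\}
\qquad\text{and}\qquad
\delta_n^2:=s\lambda_n^2+s\rho_n.
\]

\begin{theorem}
\label{ThmMain}
Assume~\eqref{EqnAss}, and let $\kappa\ge16000\,b$, $\lambda_n\ge16\gamma_n$
and $\rho_n\ge16\gamma_n^2$. If $\delta_n\le b$, then with probability at
least $1-5\exp\big(-n\gamma_n^2/(400b)^2\big)$, every minimizer
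in~\eqref{EqnEst} satisfies
\begin{equation}
\label{EqnMain}
\max\big\{\|\fhat-f^*\|_2^2,\ \|\fhat-f^*\|_n^2\big\}
\le144^2\,\big\{s\lambda_n^2+s\rho_n\big\}.
\end{equation}
\end{theorem}

\noindent The proof is in Section~\ref{SecProofMain}.

\paragraph{Remarks:} First, the hypothesis $\delta_n\le b$ is not printed in
Theorem~1 of RWY, but a stronger one is used in their proof. Their Appendix~D
contains the step $4\tilde\delta_n^2+6\tilde\delta_n^4\le10\tilde\delta_n^2$,
where $\tilde\delta_n=B\max\{\sqrt s\lambda_n,\sqrt{s\rho_n}\}$ and $B$ is a
large constant. This step requires $\tilde\delta_n\le1$, and hence
$\delta_n\le\sqrt2/B$.

Second, condition~\eqref{EqnAss} remains true when $b$ is increased. Any
constant bound on $\delta_n$ is therefore admissible, provided that $\kappa$
is chosen accordingly. If the left side of~\eqref{EqnMain} is truncated at
one, no bound on $\delta_n$ is needed, since the claim is then trivial for
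$\delta_n>b$.

Third, the constants in RWY are stated as universal and derived for $b=1$. In
that case ours are universal too.

\medskip
The two standard examples follow at once.

\begin{corollary}
Under the conditions of Theorem~\ref{ThmMain}, take $\lambda_n=16\gamma_n$ and
$\rho_n=16\gamma_n^2$ with $\kappa$ fixed. The right side of~\eqref{EqnMain}
is $\mathcal O\big(\frac{s\log d}n+\frac{sm}n\big)$ for a kernel of rank $m$,
and $\mathcal O\big(\frac{s\log d}n+sn^{-\frac{2\alpha}{2\alpha+1}}\big)$ if
$\mu_k=\mathcal O(k^{-2\alpha})$ with $\alpha>1/2$.
\end{corollary}

\begin{proof}
The sum in~\eqref{EqnCrit} is at most $m\nu^2$ in the first case. In the
second, splitting it at $k\approx\nu^{-1/\alpha}$ shows that it is
$\mathcal O(\nu^{2-1/\alpha})$. Hence $\nu_n^2\le m/(1600n)$ and
$\nu_n^2=\mathcal O(n^{-2\alpha/(2\alpha+1)})$, respectively.
\end{proof}

\subsection{Necessity of the restriction on $\delta_n$}

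In the next result, every printed hypothesis of Theorem~1 of RWY holds and
$\delta_n$ stays bounded, yet the error diverges.

\begin{proposition}
\label{PropFalse}
Fix $\kappa\ge1$, and take $\lambda_n=16\gamma_n$ and $\rho_n=16\gamma_n^2$.
For $m\ge2$, let $n=m2^m$, $s=2^{m+1}$ and $d=2s$. There are spaces $\Hil$ of
rank $m$, satisfying~\eqref{EqnAss} with $b=1$, for which
$\delta_n\le29\kappa$ and $n\gamma_n^2\ge\kappa^2\log(1/\gamma_n)\to\infty$,
while
\[
\inf_{\widetilde f}\ \sup_{f^*\in\Fclass}
\Prob\Big[\|\widetilde f-f^*\|_2^2>\frac{2^m}{18m}\Big]\longrightarrow1
\qquad\text{as }m\to\infty.
\]
The infimum is over all estimators.
\end{proposition}

\noindent The proof is in Section~\ref{SecProofFalse}. For large $\kappa$,
Theorem~\ref{ThmMain} with $b=\kappa/16000$ covers the range
$\delta_n\le\kappa/16000$. By Proposition~\ref{PropFalse}, no choice of
constants in~\eqref{EqnMain} covers the range $\delta_n\le29\kappa$.

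\subsection{Comparison with other proofs}

The proof of RWY occupies their Section~4.1 and Appendices~A--D. It controls
the noise by Mendelson's estimates of kernel complexities~\cite{Men02},
Gaussian concentration, a comparison of empirical and population critical
radii, and peeling. It imports a localized uniform law for the univariate
norms. It obtains curvature from a covering argument, a one-sided tail bound
and Sudakov minoration. Lemmas~\ref{LemMoment} and~\ref{LemClip} replace all
of these steps. We keep from RWY the basic inequality, the treatment of the
mean, the use of decomposability~\cite{NRWY}, and the idea of rescaling the
error and computing its fourth moment.

Other analyses of double penalization are more general in some respects,
notably in allowing dependent covariates, but do not contain
Theorem~\ref{ThmMain}. Koltchinskii and Yuan~\cite{KY} work with the same
combination of the $L^2$ and Hilbert norms, and use symmetrization,
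contraction and Talagrand's concentration inequality. Their constants depend
on a global supremum bound. Suzuki and Sugiyama~\cite{SS} assume bounded
noise, polynomial eigenvalue decay and a sup-norm interpolation inequality.
Tan and Zhang~\cite{TZ} use entropy integrals, and the growth condition for
their fast rate in the population norm implies $s=o(\sqrt n)$. The fast rates
of Haris et al.~\cite{HSS} take a compatibility condition as a hypothesis.

The individual devices in our proof have precedents. Bounding a quadratic
process from below by truncation and contraction is known from work on
restricted strong convexity~\cite{NRWY} and the small-ball
method~\cite{Men15}. The closest argument we know is the one-sided uniform law
in Wainwright~\cite[Section~14.2]{Wai}, which uses a fourth-moment condition
and concentration for empirical processes. Inserted into the proof of RWY,
that law would replace the covering argument and leave the other two parts in
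place. The regularized norm and the trace bound~\eqref{EqnPhi} are standard in
kernel ridge regression~\cite{CDV}. Bounding exponential moments of vector
sums one increment at a time follows Pinelis~\cite{Pin}. His Bernstein
inequality has the total variance in its deviation term, whereas we need the
largest directional variance. Bounds of the latter kind are known, for
instance through Talagrand's inequality, and Appendix~\ref{AppMoment} derives
the one we need directly. What we add is the reduction of the whole theorem to
that single bound.

\section{Proofs}
\label{SecProofs}

From here on we drop the subscript $n$ from $\gamma_n$, $\lambda_n$, $\rho_n$,
$\delta_n$ and $\nu_n$.

\subsection{Proof of Theorem~\ref{ThmMain}}
\label{SecProofMain}

For $g\in\Hil$ and for an additive function $f$, define
\[
\|g\|_\gamma:=\big(\|g\|_2^2+\gamma^2\|g\|_\Hil^2\big)^{1/2}
\qquad\text{and}\qquad
N(f):=\sum_{j=1}^d\|f_j\|_\gamma.
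\]
Put $t:=\gamma/(400b)$. Condition~\eqref{EqnAss} and the choice of $\kappa$
give
\begin{equation}
\label{EqnT}
\|g\|_\infty\le\frac b\gamma\,\|g\|_\gamma
\qquad\text{and}\qquad
nt^2\ge1600\max\{n\nu^2,\log d\}\ge1.
\end{equation}

The proof uses two lemmas, established in Appendices~\ref{AppMoment}
and~\ref{AppClip}. The second is a direct consequence of the first.

\begin{lemma}
\label{LemMoment}
Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ standard normal or i.i.d.\ Rademacher
variables, independent of the design. Then
$Z(\xi):=\sup_{N(f)\le1}\big|\sum_i\xi_if(x_i)\big|$ satisfies
$\E e^{tZ(\xi)}\le e^{6nt^2}$.
\end{lemma}

\begin{lemma}
\label{LemClip}
Let $\psi(u):=\min\{u^2,1\}$. For each $r>0$, the event
\[
\mathcal E(r):=\Big\{\sup_{N(f)\le r}
\Big|\frac1n\sum_i\psi(f(x_i))-\E\psi(f(x_1))\Big|\le\frac{\gamma r}{7b}\Big\}
\]
has probability at least $1-e^{-nt^2}$.
\end{lemma}

\subsubsection{Controlling the mean and the noise}

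By Hoeffding's lemma and independence, $\ybar-\mu$ is sub-Gaussian with
variance parameter $(1+sb^2)/n\le2sb^2/n$. Since
$\delta\ge\sqrt s\gamma\ge2b\sqrt s\,t$, we get
$\Prob[|\ybar-\mu|>\delta]\le2e^{-nt^2}$. By Lemma~\ref{LemMoment} and
Markov's inequality, $\Prob[Z(w)>7nt]\le e^{-nt^2}$, and $7t\le\gamma$. Hence,
with probability at least $1-5e^{-nt^2}$, we have
\begin{equation}
\label{EqnNoise}
|\ybar-\mu|\le\delta,\qquad
\Big|\frac1n\sum_iw_if(x_i)\Big|\le\gamma N(f)\quad\text{for all additive }f,
\end{equation}
and both of the events $\mathcal E(\gamma/b)$ and
$\mathcal E\big(\delta^2/(2b\gamma)\big)$ occur. We fix such an outcome; the
rest of the argument is deterministic.

\subsubsection{Comparing the univariate norms}

Suppose that $\|f_j\|_\gamma=\gamma/b$. Then $|f_j|\le1$ by~\eqref{EqnT}, so
$\psi(f_j)=f_j^2$, and the event $\mathcal E(\gamma/b)$ gives
\[
\big|\,\|f_j\|_n^2-\|f_j\|_2^2\,\big|\le\tfrac17\|f_j\|_\gamma^2.
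\]
By homogeneity, this holds for every $j$ and every $f_j\in\Hil$. It implies
\begin{equation}
\label{EqnUni}
\|f_j\|_n+\gamma\|f_j\|_\Hil\ge\tfrac34\|f_j\|_\gamma
\qquad\text{and}\qquad
\|f_j\|_n\le2\|f_j\|_2+\gamma\|f_j\|_\Hil.
\end{equation}

\subsubsection{Exploiting decomposability}

Let $\Delta:=\fhat-f^*$, so that $\|\Delta_j\|_\Hil\le2$ for all $j$, and let
$S$ be a set of size $s$ supporting $f^*$. Comparing the values of the
objective~\eqref{EqnEst} at $\fhat$ and at $f^*$ gives
\begin{equation}
\label{EqnBasic}
\tfrac12\|\Delta\|_n^2\le
\frac1n\sum_i\big(w_i+\mu-\ybar\big)\Delta(x_i)+R(f^*)-R(\fhat).
\end{equation}
By~\eqref{EqnNoise}, the average on the right is at most
$\gamma N(\Delta)+\delta\|\Delta\|_n\le
\gamma N(\Delta)+\frac14\|\Delta\|_n^2+\delta^2$. By the triangle inequality,
$R(f^*)-R(\fhat)\le R(\Delta_S)-R(\Delta_{S^c})=2R(\Delta_S)-R(\Delta)$.

Since $\lambda\ge16\gamma$ and $\rho\ge16\gamma^2$, the first bound
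in~\eqref{EqnUni} gives $R(\Delta)\ge12\gamma N(\Delta)$. The second bound,
together with $\sum_{j\in S}\|\Delta_j\|_2\le\sqrt s\,\|\Delta\|_2$, gives
\[
R(\Delta_S)\le2\lambda\sqrt s\,\|\Delta\|_2+2s\lambda\gamma+2s\rho
\le2\delta\|\Delta\|_2+2\delta^2.
\]
Substituting these estimates into~\eqref{EqnBasic}, we obtain
\begin{equation}
\label{EqnKey}
\tfrac14\|\Delta\|_n^2+11\gamma N(\Delta)
\le4\delta\|\Delta\|_2+5\delta^2
\le9\delta\max\{\delta,\|\Delta\|_2\}.
\end{equation}

\subsubsection{Controlling $\|\Delta\|_2$}

If $\|\Delta\|_2\le\delta$, then~\eqref{EqnKey} gives $\|\Delta\|_n\le6\delta$
and we are done. Otherwise, it gives
$\|\Delta\|_n^2\le36\delta\|\Delta\|_2$ and
$\gamma N(\Delta)\le\delta\|\Delta\|_2$. The rescaled error
$h:=\frac{\delta}{2b\|\Delta\|_2}\Delta$ then satisfies
\[
\|h\|_2=\frac\delta{2b}\le\frac12,\qquad
\max_j\|h_j\|_\infty\le1,\qquad
N(h)\le\frac{\delta^2}{2b\gamma}.
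\]
Its components are independent and centered, so
\[
\E h^4=\sum_j\E h_j^4+3\sum_{j\ne k}\|h_j\|_2^2\|h_k\|_2^2
\le\|h\|_2^2+3\|h\|_2^4\le\tfrac74\|h\|_2^2,
\]
where the expectation is over a fresh design point, with $h$ held fixed. Now
$u^2\ge\psi(u)\ge u^2-u^4/4$ for all $u$. The event
$\mathcal E\big(\delta^2/(2b\gamma)\big)$ therefore yields
\[
\|h\|_n^2\ge\frac1n\sum_i\psi(h(x_i))
\ge\|h\|_2^2-\tfrac14\E h^4-\frac{\delta^2}{14b^2}
\ge\Big(1-\frac7{16}-\frac27\Big)\|h\|_2^2\ge\tfrac14\|h\|_2^2.
\]
Thus $\|\Delta\|_2^2\le4\|\Delta\|_n^2\le144\,\delta\|\Delta\|_2$. It follows
that $\|\Delta\|_2\le144\,\delta$ and $\|\Delta\|_n\le72\,\delta$, which
proves Theorem~\ref{ThmMain}.\qed

\subsection{Proof of Proposition~\ref{PropFalse}}
\label{SecProofFalse}

The example has twice as many unknown coefficients as observations. Let $\Q$
be uniform on $\{\pm1,\ldots,\pm m\}$. Let $\Hil$ consist of the functions
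$g_\theta(z)=\operatorname{sign}(z)\,\theta_{|z|}$ for $\theta\in\R^m$, with
$\|g_\theta\|_\Hil$ equal to the Euclidean norm $|\theta|$.
Then~\eqref{EqnAss} holds with $b=1$, and $\|g_\theta\|_2^2=|\theta|^2/m$.
Since $\nu^2\le m/(1600n)\le\log d/n$, we have $n\gamma^2=\kappa^2\log d$. It
follows that $s\gamma^2=2\kappa^2(1+2/m)\log2\le3\kappa^2$, so
$\delta^2=272s\gamma^2\le(29\kappa)^2$. Moreover $\gamma\to0$ and
$\gamma^{-2}\le d$, which gives the claim about $n\gamma^2$.

Take $\mu=0$ and $f^*=\sum_{j\le s}g_{\theta_j}(x_j)$, where
$\theta=(\theta_1,\ldots,\theta_s)\in\R^{2n}$ is drawn with independent
$N(0,\frac1{9m})$ entries. Since $\E e^{\chi_m^2/4}=2^{m/2}$,
\begin{equation}
\label{EqnPrior}
\Prob[f^*\notin\Fclass]\le s\,\Prob[\chi_m^2>9m]
\le2^{m+1}\,2^{m/2}e^{-9m/4}\longrightarrow0.
\end{equation}
The responses are $y=X\theta+w$, where $X\in\R^{n\times2n}$ is determined by
the design. Let $\Pi$ be the orthogonal projection onto an $n$-dimensional
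subspace of $\ker X$, chosen as a function of $X$. Given the design, the
vector $G:=3\sqrt m\,\Pi\theta$ is standard normal on this subspace and
independent of $y$.

For any estimator $\widetilde f$, let $\widetilde\theta\in\R^{2n}$ be the
coefficients of its $L^2$ projection onto the functions
$\sum_{j\le s}g_{\theta_j}(x_j)$. With $a:=3\sqrt m\,\Pi\widetilde\theta$,
which depends only on the data,
\[
\|\widetilde f-f^*\|_2^2\ge\frac{|\widetilde\theta-\theta|^2}m
\ge\frac{|G-a|^2}{9m^2}.
\]
Given the data, $\E e^{-|G-a|^2/2}=2^{-n/2}e^{-|a|^2/4}\le2^{-n/2}$, so
$\Prob[|G-a|^2\le n/2]\le e^{n/4}2^{-n/2}\to0$. The error thus exceeds
$n/(18m^2)=2^m/(18m)$ with probability tending to one, uniformly over
estimators. By~\eqref{EqnPrior}, the same is true for the worst $f^*$ in
$\Fclass$.\qed

\section{Discussion}
\label{SecDisc}

We have derived the upper bound of RWY from a single exponential moment
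estimate, and identified its range of validity up to a constant factor.
Peeling is unnecessary because the noise bound and the univariate comparison
are homogeneous, and because the error can be rescaled to one fixed radius.
Global boundedness is unnecessary because clipping the square can only
decrease the empirical norm.

Lemmas~\ref{LemMoment} and~\ref{LemClip} use only the marginal laws of the
coordinates. Their independence enters in three places: the tail bound for
$\ybar$, the orthogonality of the components, and the fourth moment of $h$.
These are the steps to revisit for correlated designs. Finally,
Proposition~\ref{PropFalse} refutes the joint bound~\eqref{EqnMain} for large
$\delta_n$ through the population norm. We make no claim about the empirical
norm alone in that range.

\appendix

\section{Proof of Lemma~\ref{LemMoment}}
\label{AppMoment}

The norm $\|\cdot\|_\gamma$ is a Hilbert norm on $\Hil$, equivalent to
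$\|\cdot\|_\Hil$, with orthonormal basis
$e_k=\sqrt{\mu_k/(\mu_k+\gamma^2)}\,\phi_k$. By~\eqref{EqnT}, evaluation at a
point $z$ is represented by a vector $\Phi_z\in\Hil$, meaning that
$g(z)=\langle g,\Phi_z\rangle_\gamma$, and $\|\Phi_z\|_\gamma\le b/\gamma$.
For $z\sim\Q$, Parseval's identity, the bound $\gamma\ge\nu$,
and~\eqref{EqnCrit} give
\begin{equation}
\label{EqnPhi}
\E\|\Phi_z\|_\gamma^2=\sum_k\E e_k^2(z)=\sum_k\frac{\mu_k}{\mu_k+\gamma^2}
\le\sum_k\min\Big\{1,\frac{\mu_k}{\nu^2}\Big\}\le1600\,n\nu^2\le nt^2.
\end{equation}
By duality, $Z(\xi)=\max_j\big\|\sum_i\xi_i\Phi_{x_{ij}}\big\|_\gamma$. We
bound each of these norms by the smooth function
\[
V(v):=\big(n^2t^2+\|v\|_\gamma^2\big)^{1/2}.
\]

Fix $v\in\Hil$ and put $u:=v/V(v)$, so that $\|u\|_\gamma\le1$. Let $\xi$ be a
single multiplier, independent of $z\sim\Q$. Concavity of the square root and
the bound $V(v)\ge nt$ give
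\[
t\,V(v+\xi\Phi_z)-t\,V(v)
\le t\,\frac{2\xi\,v(z)+\xi^2\|\Phi_z\|_\gamma^2}{2V(v)}
\le t\,u(z)\,\xi+\frac{\|\Phi_z\|_\gamma^2}{2n}\,\xi^2.
\]
For $\alpha\in\R$ and $0\le\beta\le1/4$, we have
$\E e^{\alpha\xi+\beta\xi^2}\le e^{\alpha^2+2\beta}$. Indeed, the left side
equals $(1-2\beta)^{-1/2}e^{\alpha^2/(2-4\beta)}$ in the normal case, and
$e^\beta\cosh\alpha$ in the Rademacher case. By~\eqref{EqnT}, both $t^2u^2(z)$
and $\|\Phi_z\|_\gamma^2/n$ are at most $t^2b^2/\gamma^2=400^{-2}$. Their sum
$Y$ therefore lies in $[0,1]$, and $\E Y\le2t^2$ by~\eqref{EqnPhi} and
$\|u\|_2\le1$. Integrating first over $\xi$ and then over $z$, we find that
\[
\E e^{tV(v+\xi\Phi_z)}\le e^{tV(v)}\,\E e^Y
\le e^{tV(v)}\,(1+2\,\E Y)\le e^{tV(v)}\,e^{4t^2}.
\]
For each $j$, apply this bound $n$ times, conditionally on the preceding
terms, to the partial sums of $\sum_i\xi_i\Phi_{x_{ij}}$. Since $V(0)=nt$ and
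$d\le e^{nt^2}$,
\[
\E e^{tZ(\xi)}\le\sum_{j=1}^d\E\exp\Big(t\,V\Big(\sum_i\xi_i\Phi_{x_{ij}}\Big)\Big)
\le d\,e^{nt^2}e^{4nt^2}\le e^{6nt^2},
\]
as claimed.\qed

\section{Proof of Lemma~\ref{LemClip}}
\label{AppClip}

Let $W$ be the supremum in the definition of $\mathcal E(r)$. The function
$\psi/2$ is $1$-Lipschitz and vanishes at zero. We apply
symmetrization~\eqref{EqnSym}, then contraction~\eqref{EqnContr} conditionally
on the design, and finally Lemma~\ref{LemMoment}:
\[
\E\exp\Big(\frac{tnW}{8r}\Big)
\le\E\exp\Big(\frac t{4r}\sup_{N(f)\le r}\Big|\sum_i\sigma_i\psi(f(x_i))\Big|\Big)
\le\E e^{tZ(\sigma)}\le e^{6nt^2}.
\]
Markov's inequality gives $\Prob[W>56\,tr]\le e^{-nt^2}$, and
$56\,t\le\gamma/(7b)$.\qed

\end{document}
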